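\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diff}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the almost-almost-Schur lemma]{A short proof of the almost-almost-Schur lemma on the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig and Peteranderl proved that the deficit in the Andrews--De~Lellis--Topping inequality on the $3$-sphere controls a two-term Sobolev distance to the round metrics. We give a short, direct proof of their theorem. Inserting the ground state of the conformal Laplacian into a Bochner identity writes the deficit as a sum of nonnegative terms. After a M\"obius normalization, these terms control the distance by linear estimates.

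The proof uses neither concentration compactness nor any sharp Sobolev or $\sigma_2$-curvature inequality. It does not assume the Andrews--De~Lellis--Topping inequality either, but proves it along the way on every closed $3$-manifold of nonnegative scalar curvature.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The almost-Schur lemma in dimension three}

By Schur's lemma, a connected Riemannian manifold of dimension at least three whose trace-free Ricci tensor $\Ric^\circ$ vanishes has constant scalar curvature $R$. On closed manifolds with $\Ric\geq 0$, Andrews (see \cite[Corollary B.20]{CLN}) and De~Lellis and Topping \cite{DT} turned this into a sharp $L^2$-estimate, the \emph{almost-Schur lemma}. In dimension three, Ge and Wang \cite{GW13} showed by means of a fully nonlinear flow that the hypothesis $R\geq0$ suffices.

We state their result in terms of $\sigma_k$-curvatures. For a closed $3$-manifold $(M,g)$ with Schouten tensor $S=\Ric-\frac R4 g$, let
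\[
\sigma_1^g\coloneqq\tr S=\frac R4\,,\qquad \sigma_2^g\coloneqq\frac12\left((\tr S)^2-|S|^2\right),
\]
and let $\bar\sigma_1$ be the mean value of $\sigma_1^g$ with respect to $\mathrm d\vol_g$. The \emph{Andrews--De~Lellis--Topping inequality} then reads
\begin{equation}\label{eq:ADT}\tag{ADT}
\int_M\sigma_2^g\diff\vol_g\leq\frac13\,\bar\sigma_1^2\,\vol(g)\qquad\text{if } R\geq0\,.
\end{equation}

\subsection{Functional formulation on $\Sph^3$}

We use the notation of \cite{KP}. Let $g_*$ be the round metric on $\Sph^3\subset\R^4$, with volume element $\mathrm d\omega$. For $g=u^{-8}g_*$ with $0<u\in C^\infty(\Sph^3)$, one has $\mathrm d\vol_g=u^{-12}\diff\omega$ and
\[
\sigma_1^g=16u^6\sigma_1(u)\,,\qquad\text{where}\quad \sigma_1(u)\coloneqq\frac18\Delta(u^2)-|\nabla u|^2+\frac3{32}u^2\,.
\]
The total curvatures are
\begin{align}
\int_{\Sph^3}\sigma_1^g\diff\vol_g&=\int_{\Sph^3}\Big(2|\nabla(u^{-2})|^2+\frac32u^{-4}\Big)\diff\omega\,,\label{eq:E1}\\
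\int_{\Sph^3}\sigma_2^g\diff\vol_g&=\int_{\Sph^3}\Big(\frac34u^4-\big(64\sigma_1(u)+32|\nabla u|^2+2u^2\big)|\nabla u|^2\Big)\diff\omega\,.\label{eq:E2}
\end{align}
Formula \eqref{eq:E2} can be found in \cite{Case,KP} and is rederived in Remark \ref{rem:E2}. Set
\[
F_1[u^{-2}]\coloneqq\vol(g)^{-\frac13}\int_{\Sph^3}\sigma_1^g\diff\vol_g\,,\qquad
F_2[u]\coloneqq\vol(g)^{\frac13}\int_{\Sph^3}\sigma_2^g\diff\vol_g\,.
\]
Then $F_1[u^{-2}]>0$ and $F_2[1]/F_1[1]^2=1/3$.

For a M\"obius transformation $\Psi$ with Jacobian $J_\Psi$, write $(u)_\Psi\coloneqq J_\Psi^{-1/12}\,u\circ\Psi$, so that $(u)_\Psi^{-8}g_*=\Psi^*g$. Replacing $u$ by $\lambda(u)_\Psi$ with $\lambda>0$ therefore preserves $F_1[u^{-2}]$, $F_2[u]$ and the condition $\sigma_1(u)\geq0$. It also preserves
\[
\dist(u)\coloneqq\inf_{\lambda,\Psi}\left(\|\lambda(u)_\Psi-1\|_{W^{1,2}}^2+\|\lambda(u)_\Psi-1\|_{W^{1,4}}^4\right).
\]
Here $\lambda$ runs over $\R$, $\Psi$ runs over the M\"obius group, and $\|h\|_{W^{1,p}}^p=\|\nabla h\|_p^p+\|h\|_p^p$. The choice $\lambda=0$ shows that $\dist(u)\leq2|\Sph^3|$.

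\subsection{The almost-almost-Schur lemma}

The purpose of this note is to give a simple proof of the main result of K\"onig and Peteranderl \cite[Theorem 1.1]{KP}.

\begin{theorem}[Quantitative stability for \eqref{eq:ADT}]\label{thm:main}
For some absolute constant $c>0$, every positive $u\in C^\infty(\Sph^3)$ with $\sigma_1(u)\geq0$ satisfies
\begin{equation}\label{eq:main}
\frac{F_2[1]}{F_1[1]^2}-\frac{F_2[u]}{F_1[u^{-2}]^2}\geq c\,\dist(u)\,.
\end{equation}
\end{theorem}

In \cite{KP} the hypothesis is $\sigma_1(u)>0$, and the proof is by contradiction, following the two-step scheme of Bianchi and Egnell \cite{BE}. Its global step rests on the sharp reverse $\sigma_2$-curvature inequality, which comes from fully nonlinear flows \cite{GWW}, on the classification of Sobolev optimizers, and on concentration compactness. Its local step compares the nearest optimizers in $W^{1,2}$ and $W^{1,4}$, derives approximate orthogonality relations, and expands the functionals.

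None of these steps occurs below. Apart from standard curvature formulas, we use only the positivity of the first eigenfunction of a Schr\"odinger operator, the spectrum of $\Sph^3$, and the inequalities of Poincar\'e, Sobolev and Morrey with non-sharp constants. In particular, $c$ can be computed from the proof, although the value so obtained is very small.

\subsection{The interpolation family}

The other stability results of \cite{KP} are consequences of Theorem \ref{thm:main} and the two sharp inequalities
\begin{equation}\label{eq:sharp}
F_1[u^{-2}]\geq F_1[1]\,,\qquad F_2[u]\,F_1[u^{-2}]\leq F_2[1]\,F_1[1]\,,
\end{equation}
valid for smooth $u>0$ with $\sigma_1(u)>0$. The first is the Sobolev inequality \cite{Aubin,Talenti}, and the second is \cite[Corollary 1.3]{GWW}. For completeness we recall the statement \cite[Theorem 1.2 and Corollary 1.4]{KP}. It is the only result in this note that depends on \eqref{eq:sharp}.

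\begin{corollary}\label{cor:interp}
Given $\vartheta>0$, there is $c_\vartheta>0$ such that every positive $u\in C^\infty(\Sph^3)$ with $\sigma_1(u)>0$ satisfies
\[
F_2[1]F_1[1]^{1-\vartheta}-F_2[u]F_1[u^{-2}]^{1-\vartheta}\geq c_\vartheta\dist(u)\,.
\]
\end{corollary}

\subsection{Some context and related works}

\subsubsection*{Stability of $\sigma_k$-curvature inequalities}
The two-term distance goes back to Frank and Peteranderl \cite{FP}, who treated the $\sigma_2$-curvature inequality on $\Sph^d$ for $d>4$. Extensions to locally conformally flat manifolds and to Einstein manifolds are due to Peteranderl \cite{P} and Wu \cite{Wu}. The arguments in \cite{FP,KP,Wu} first bound the Yamabe deficit by means of a sharp curvature inequality and then invoke compactness or stability for the Yamabe functional. Our proof does not pass through the Yamabe deficit.

\subsubsection*{Bochner identities}
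The idea of solving a linear equation and inserting the solution into Bochner's formula is that of \cite{DT}. In dimension four, Ge and Wang \cite{GW12} proved the almost-Schur lemma for $R\geq0$ by passing to a better metric in the conformal class, following Gursky \cite{Gursky}. This relies on the conformal invariance of the total $\sigma_2$-curvature, for which Lemma \ref{lem:identity} is a three-dimensional substitute.

That lemma is not new. It is a rearrangement of the case $n=3$, $\eta=-\mathrm df$ of an identity of Wang and Wei \cite[Proposition 3.4]{WW}, whose method is the closest to ours. They insert a closed, non-exact form built from the principal eigenfunction of a twisted operator, and obtain a lower bound for $\int|\Ric^\circ|^2$ on manifolds that are not spherical space forms. We insert the ground state of the conformal Laplacian instead. We have not found the resulting Proposition \ref{prop:remainder} in the literature.

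\subsubsection*{Bounds on the conformal factor}
That nonnegative total $\sigma_2$-curvature bounds $\|\nabla u\|_4$ by $\|u\|_4$ was observed in \cite[Lemma 3.1]{KP}. In Proposition \ref{prop:pinch} we combine this observation with Hardy's inequality and a balancing condition of the type introduced by Hersch \cite{Hersch}. Harnack inequalities of a similar kind, under pointwise curvature conditions and on manifolds other than the sphere, are due to Trudinger and Wang \cite{TW}.

\section{Proof strategy}

We write $A\lesssim B$ if $A\leq CB$ for an absolute constant $C$, and $T^\circ$ for the trace-free part of a symmetric $2$-tensor $T$. In Proposition \ref{prop:remainder} and Section \ref{sec:remainder}, derivatives and norms refer to $g$. Elsewhere they refer to $g_*$. In dimension three, the Schouten tensor of $\tilde g=e^{-2f}g$ is given by
\begin{equation}\label{eq:schouten}
S_{\tilde g}=S_g+\nabla_g^2f+\mathrm df\otimes\mathrm df-\frac12|\mathrm df|_g^2\,g\,,\qquad\text{and}\qquad S_{\tilde g}^\circ=\Ric_{\tilde g}^\circ\,.
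\end{equation}

\subsection{A remainder term and a normalization}

Theorem \ref{thm:main} follows from two propositions. The first one says that a metric with small deficit becomes almost Einstein after a small conformal change. It contains \eqref{eq:ADT}.

\begin{proposition}[Remainder term]\label{prop:remainder}
Let $(M,g)$ be a closed connected $3$-manifold with $R\geq0$. Then there is $f\in C^\infty(M)$ such that, with $\tilde g=e^{-2f}g$,
\begin{equation}\label{eq:remainder}
\frac13\bar\sigma_1^2\vol(g)-\int_M\sigma_2^g\diff\vol_g\geq\int_M\Big(\frac{\bar\sigma_1}6|\nabla f|^2+\frac1{48}|\nabla f|^4+\frac1{16}|\Ric_{\tilde g}^\circ|^2\Big)\diff\vol_g\,.
\end{equation}
\end{proposition}

Adding a constant to $f$ does not change the right side. The second proposition allows us to replace $g$ by $g_*$ in these integrals.

\begin{proposition}[Normalization]\label{prop:pinch}
Let $0<u\in C^\infty(\Sph^3)$ satisfy $\sigma_1(u)\geq0$ and $F_2[u]\geq0$. After replacing $u$ by $\lambda(u)_\Psi$ for suitable $\lambda>0$ and $\Psi$, we have
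\begin{equation}\label{eq:normal}
\int_{\Sph^3}u^4\diff\omega=|\Sph^3|\,,\qquad\int_{\Sph^3}u^4\,\omega\diff\omega=0\,,\qquad 1\lesssim u\lesssim1\,.
\end{equation}
\end{proposition}

The propositions are proved in Sections \ref{sec:remainder} and \ref{sec:pinch}, respectively.

\subsection{Proof of the main results}

The idea is to factor $u^4=\phi\,e^{-f}$. By Proposition \ref{prop:remainder}, $f$ is almost constant and $\phi$ is almost an affine function of $\omega$. By Proposition \ref{prop:pinch}, the linear part of $\phi$ is small.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta$ be the left side of \eqref{eq:main}. If $\delta\geq1/6$, the claim follows from $\dist(u)\leq2|\Sph^3|$. So let $\delta<1/6$. Then $F_2[u]>0$, and we may assume \eqref{eq:normal}.

Put $g=u^{-8}g_*$. By the definition of $\delta$,
\[
\int_{\Sph^3}\sigma_2^g\diff\vol_g=\Big(\frac13-\delta\Big)\bar\sigma_1^2\vol(g)\,.
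\]
Hence the left side of \eqref{eq:remainder} equals $\delta\bar\sigma_1^2\vol(g)$, and in particular $\delta\geq0$. The integral above is at most $\frac34|\Sph^3|$ by \eqref{eq:E2}, so $\bar\sigma_1^2\vol(g)\lesssim1$. Moreover, $\bar\sigma_1\gtrsim1$ by \eqref{eq:E1} and \eqref{eq:normal}.

Take $f$ from Proposition \ref{prop:remainder} with $\int f\diff\omega=0$, and let $\phi\coloneqq u^4e^f$. Then $\tilde g=\phi^{-2}g_*$, and \eqref{eq:schouten}, applied to $g_*$ and $\log\phi$, gives $\Ric^\circ_{\tilde g}=\phi^{-1}(\nabla^2\phi)^\circ$. Since $g$ and $g_*$ are uniformly comparable, \eqref{eq:remainder} yields
\begin{equation}\label{eq:three}
\|\nabla f\|_2^2+\|\nabla f\|_4^4+\|\phi^{-1}(\nabla^2\phi)^\circ\|_2^2\lesssim\delta\,.
\end{equation}
By Morrey's inequality, $\|f\|_\infty\lesssim\|\nabla f\|_4\lesssim1$, and therefore $1\lesssim\phi\lesssim1$.

Let $\phi_k$ be the component of $\phi$ in the spherical harmonics of degree $k$, on which $-\Delta$ has the eigenvalue $\Lambda_k=k(k+2)$. By \eqref{eq:normal} and Poincar\'e's inequality,
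\[
\|\phi_1\|_2^2\lesssim\Big|\int_{\Sph^3}\phi\,\omega\diff\omega\Big|^2=\Big|\int_{\Sph^3}u^4(e^f-1)\,\omega\diff\omega\Big|^2\lesssim\|f\|_2^2\lesssim\delta\,.
\]
For the higher degrees we use Bochner's formula $\|\nabla^2\phi\|_2^2=\|\Delta\phi\|_2^2-2\|\nabla\phi\|_2^2$. As $\Lambda_1=3$ and $\Lambda_k\geq8$ for $k\geq2$, it gives
\[
\delta\gtrsim\|(\nabla^2\phi)^\circ\|_2^2=\frac23\sum_{k\geq2}\Lambda_k(\Lambda_k-3)\|\phi_k\|_2^2\geq\frac5{12}\sum_{k\geq2}\Lambda_k^2\|\phi_k\|_2^2\,.
\]
Together, these bounds show that
\[
\|\nabla^2\phi\|_2^2+2\|\nabla\phi\|_2^2=\|\Delta\phi\|_2^2\lesssim\delta\,.
\]
The embedding $W^{1,2}\subset L^4$ then gives $\|\nabla\phi\|_4^4\lesssim\delta^2\leq\delta$.

Finally, $4\nabla u=u(\phi^{-1}\nabla\phi-\nabla f)$, so $\|\nabla u\|_2^2+\|\nabla u\|_4^4\lesssim\delta$ by \eqref{eq:three}. The mean value $\bar u$ of $u$ satisfies $\bar u\gtrsim1$, and Poincar\'e's inequality in $L^2$ and $L^4$ gives
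\[
\dist(u)\leq\|u/\bar u-1\|_{W^{1,2}}^2+\|u/\bar u-1\|_{W^{1,4}}^4\lesssim\delta\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interp}]
This is the interpolation argument of \cite{KP}. Let $a=F_1[u^{-2}]/F_1[1]$ and $b=F_2[u]/F_2[1]$, so that $a\geq1$ and $ab\leq1$ by \eqref{eq:sharp}. If $b\leq0$, use $\dist(u)\leq2|\Sph^3|$. Otherwise, with $\theta=\min\{1,\vartheta/3\}$ and $\delta$ as above,
\[
b\,a^{1-\vartheta}\leq(ab)^{1-\theta}(b/a^2)^\theta\leq(1-3\delta)^\theta\leq1-3\theta\delta\,,
\]
and Theorem \ref{thm:main} applies.
\end{proof}

\section{The remainder term}\label{sec:remainder}

In this section we prove Proposition \ref{prop:remainder}. All integrals are over $M$ with respect to $\mathrm d\vol_g$, and we drop the superscript from $\sigma_k^g$. We begin with the identity from \cite{WW}, in the form that we need, and include its proof.

\begin{lemma}\label{lem:identity}
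Let $(M,g)$ be a closed $3$-manifold and $f\in C^\infty(M)$. Set
\[
q\coloneqq|\nabla f|^2,\qquad K\coloneqq\sigma_1+\Delta f-\frac q2\,,\qquad T\coloneqq S+\nabla^2f+\frac12\,\mathrm df\otimes\mathrm df\,.
\]
Then
\begin{equation}\label{eq:identity}
\int\sigma_2=\int\Big(\frac13K^2-\frac1{12}Kq-\frac14\sigma_1q-\frac1{24}q^2-\frac12|T^\circ|^2\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We expand
\begin{align*}
(\tr T)^2-|T|^2=2\sigma_2&+2\big[\sigma_1\Delta f-\langle S,\nabla^2f\rangle\big]+\big[(\Delta f)^2-|\nabla^2f|^2\big]\\
&+\big[\sigma_1q-S(\nabla f,\nabla f)\big]+\big[q\Delta f-\nabla^2f(\nabla f,\nabla f)\big]\,.
\end{align*}
The first bracket integrates to zero, because $\operatorname{div}S=\mathrm d\sigma_1$ by the contracted Bianchi identity. By Bochner's formula and $\Ric=S+\sigma_1g$, the second one integrates to $\int\big(S(\nabla f,\nabla f)+\sigma_1q\big)$. Thus $S(\nabla f,\nabla f)$ cancels against the third bracket; this is the reason for the factor $\frac12$ in $T$. The last bracket integrates to $\frac32\int q\Delta f$, since $\nabla^2f(\nabla f,\nabla f)=\frac12\langle\nabla f,\nabla q\rangle$. Using $|T|^2=|T^\circ|^2+\frac13(\tr T)^2$, we arrive at
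\[
\int\Big(\frac13(\tr T)^2-\frac12|T^\circ|^2\Big)=\int\Big(\sigma_2+\sigma_1q+\frac34q\Delta f\Big)\,.
\]
Substituting $\tr T=K+q$ and $\Delta f=K-\sigma_1+\frac q2$ gives \eqref{eq:identity}.
\end{proof}

We now choose $f$ so that $K$ is constant.

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
Let $\mu$ be the lowest eigenvalue of the conformal Laplacian $-2\Delta+\sigma_1$, and let $\psi>0$ be a corresponding eigenfunction. Since $\sigma_1\geq0$, we have $\mu\geq0$. For $f\coloneqq-2\log\psi$,
\[
K=\psi^{-1}(-2\Delta+\sigma_1)\psi=\mu\,.
\]
Integrating the definition of $K$ gives $(\bar\sigma_1-\mu)\vol(g)=\frac12\int q$, whence
\[
\frac13(\bar\sigma_1^2-\mu^2)\vol(g)=\frac{\bar\sigma_1+\mu}6\int q\,.
\]
Therefore \eqref{eq:identity} becomes
\begin{equation}\label{eq:exact}
\frac13\bar\sigma_1^2\vol(g)-\int\sigma_2=\int\Big(\Big(\frac{\bar\sigma_1}6+\frac{\mu+\sigma_1}4\Big)q+\frac1{24}q^2+\frac12|T^\circ|^2\Big)\,.
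\end{equation}
By \eqref{eq:schouten}, $\Ric_{\tilde g}^\circ=T^\circ+\frac12(\mathrm df\otimes\mathrm df)^\circ$. As $|(\mathrm df\otimes\mathrm df)^\circ|^2=\frac23q^2$, this implies $|\Ric^\circ_{\tilde g}|^2\leq2|T^\circ|^2+\frac13q^2$. Inserting this bound into \eqref{eq:exact} and dropping the term with $\mu+\sigma_1\geq0$ proves \eqref{eq:remainder}.
\end{proof}

\begin{remark}\label{rem:E2}
Formula \eqref{eq:E2} is the case $g=u^{-8}g_*$, $f=-4\log u$ of Lemma \ref{lem:identity}. Indeed, then $\tilde g=g_*$ and $S_{\tilde g}=\frac12g_*$, so \eqref{eq:schouten} gives $K=\frac32u^8$ and $|T^\circ|^2=\frac16q^2$, while $q=16u^6|\mathrm du|_{g_*}^2$.
\end{remark}

\section{The normalization}\label{sec:pinch}

It remains to prove Proposition \ref{prop:pinch}. In this section all integrals are over $\Sph^3$ with respect to $\mathrm d\omega$, unless indicated otherwise. For $p\in\Sph^3$ and $s\geq0$, put
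\[
y\coloneqq1-p\cdot\omega\,,\qquad\ell_{s,p}\coloneqq\cosh s-(\sinh s)\,p\cdot\omega=e^{-s}+y\sinh s\,.
\]
Recall that the functions $\ell_{s,p}^{-3}$ are precisely the Jacobians of the M\"obius transformations of $\Sph^3$. We need the following form of Hardy's inequality.

\begin{lemma}\label{lem:hardy}
If $h\in C^\infty(\Sph^3)$ vanishes at $p$, then $\int h^4y^{-2}\leq1024\int|\nabla h|^4$.
\end{lemma}

\begin{proof}
From $|\nabla y|^2=y(2-y)$ and $\Delta y=3(1-y)$ we obtain, away from $p$,
\[
\Delta(y^{-1})=(1+y)y^{-2}\geq y^{-2}\,,\qquad|\nabla(y^{-1})|\leq\sqrt2\,y^{-3/2}\,.
\]
Since $h^4=O(y^2)$, the integral $\int h^4y^{-2}$ is finite, and integration by parts produces no boundary term at $p$. Hence
\[
\int h^4y^{-2}\leq-\int\langle\nabla(h^4),\nabla(y^{-1})\rangle\leq4\sqrt2\,\Big(\int h^4y^{-2}\Big)^{\frac34}\|\nabla h\|_4\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pinch}]
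\emph{Step 1: Choice of $\lambda$ and $\Psi$.} We minimize $\int(u)_\Psi^4$ over all $\Psi$. If $J_{\Psi^{-1}}=\ell_{s,p}^{-3}$, a change of variables gives
\[
\int(u)_\Psi^4=\int u^4J_{\Psi^{-1}}^{4/3}=\int u^4\ell_{s,p}^{-4}\,.
\]
The right side is continuous in $(s,p)$. On the cap $\{y\leq e^{-2s}\}$, whose measure is $\gtrsim e^{-3s}$, we have $\ell_{s,p}\leq2e^{-s}$. So the right side is $\gtrsim e^s\min u^4$, and the minimum is attained. Replacing $u$ by a multiple of a minimizing $(u)_\Psi$, we have
\begin{equation}\label{eq:minimal}
|\Sph^3|=\int u^4\leq\int u^4\ell_{s,p}^{-4}\qquad\text{for all }s\geq0\,,\ p\in\Sph^3\,.
\end{equation}
Differentiating at $s=0$ shows that $p\cdot\int u^4\omega\geq0$ for every $p$. Thus $\int u^4\omega=0$.

\emph{Step 2: Upper bound.} Since $\sigma_1(u)\geq0$ and $F_2[u]\geq0$, formula \eqref{eq:E2} gives
\begin{equation}\label{eq:grad}
\int|\nabla u|^4\leq\frac3{128}\int u^4=\frac3{128}|\Sph^3|\,.
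\end{equation}
By Morrey's inequality, $u\lesssim1$.

\emph{Step 3: Lower bound.} Let $u$ attain its minimum $m$ at $p$, and put $h\coloneqq u-m$. We show that, for some bounded $s$, the function $h$ alone is too small to account for \eqref{eq:minimal}. For $s\geq1$ we have $\sinh s\geq e^s/3$, and so, for $y>0$,
\[
\int_1^\infty\ell_{s,p}^{-4}\diff s\leq\int_\R\Big(e^{-s}+\frac y3e^s\Big)^{-4}\diff s=\frac9{16y^2}\int_\R\frac{\mathrm dt}{\cosh^4t}=\frac3{4y^2}\,.
\]
Together with Lemma \ref{lem:hardy} and \eqref{eq:grad}, this yields
\[
\int_1^\infty\Big(\int h^4\ell_{s,p}^{-4}\Big)\diff s\leq\int h^4y^{-2}\leq24\,|\Sph^3|\,.
\]
Hence $\int h^4\ell_{s,p}^{-4}\leq\frac12|\Sph^3|$ for some $s\in[1,49]$. For this $s$, we deduce from \eqref{eq:minimal}, the triangle inequality in $L^4$, and $\ell_{s,p}\geq e^{-s}$ that
\[
|\Sph^3|^{\frac14}\leq\|h/\ell_{s,p}\|_4+\|m/\ell_{s,p}\|_4\leq\big(2^{-\frac14}+m\,e^{49}\big)|\Sph^3|^{\frac14}\,.
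\]
Therefore $m\geq(1-2^{-1/4})e^{-49}$, which completes the proof.
\end{proof}

\end{document}
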